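\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ul}{\underline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Yokonuma--Hecke deformations of arbitrary complex reflection groups}
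\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacon and Poulain d'Andecy constructed a deformation of the group algebra of $G(d,p,n)$ which is a quotient of the braid group algebra and leaves the diagonal subgroup undeformed. We determine all pairs consisting of a complex reflection group and a normal subgroup for which such a deformation exists. We show that it is then unique and free over an integral polynomial ring, and we describe its simple modules in every characteristic. The main tool is a freeness theorem, over any commutative ring, for Yokonuma--Hecke algebras of arbitrary finite extensions of complex reflection groups.
\end{abstract}

\section{Introduction}

Every complex reflection group $W$ has a Hecke algebra \cite{BMR}. It deforms the group algebra of $W$ and is a quotient of the group algebra of the braid group $B$ of $W$. For the infinite series $G(d,p,n)$, Jacon and Poulain d'Andecy \cite{JP} found a second algebra with these two properties, the subalgebra of fixed points $Y_{d,n}^{\Z/p\Z}$ of the Yokonuma--Hecke algebra. They proved that it is free of rank $|W|$ over $\C[q,q^{-1}]$, presented it as a quotient of the group algebra of $B$ \cite[Theorem 5.6]{JP}, and parametrized its simple modules. Its distinctive feature is that the normal subgroup of diagonal matrices is not deformed. This subgroup lies in the image of $B$ and supplies the coefficients of the quadratic relations.

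We determine here exactly how far this construction extends. Let $W$ be any complex reflection group and $N$ any normal subgroup. We look for a quotient of $B$ in which $N$ lifts to a normal subgroup, and we impose on its group algebra the natural generalization (\ref{rel}) of the Yokonuma--Hecke relation. Our main result, Theorem \ref{main}, says that a flat deformation can be obtained in this way if and only if the following condition holds:
\begin{quote}\itshape
for every coset $C\neq N$ of $N$ containing a reflection, the product of the linear forms of the reflections in $C$ is $N$-invariant and is not a proper power.
\end{quote}
When it holds, the deformation is unique, and it is free of rank $|W|$ over a polynomial ring with integer coefficients. When it fails, flatness fails already to first order. The trivial subgroup gives the Hecke algebra, and the diagonal subgroup of $G(d,p,n)$ gives an integral form of $Y_{d,n}^{\Z/p\Z}$. Other subgroups give new deformations, both of the groups $G(d,p,n)$ and of exceptional groups such as $G_{12}$, $G_{22}$, $F_4$ and $G_{31}$. The condition is close to the notion of good normal subgroup of Bessis, Bonnaf\'e and Rouquier \cite{BBR}, and agrees with it when $N$ contains no reflection.

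The existence part rests on a second result. We attach Yokonuma--Hecke algebras to any finite group $\Gamma$ mapping onto a complex reflection group, and we prove that they are free of rank $|\Gamma|$ over any commutative ring (Theorem \ref{free}). The kernel may be non-abelian, the extension may be non-split, and no integer is inverted. Freeness was known for extensions of Coxeter groups by abelian groups, through generic pro-$p$ Hecke algebras \cite{Vi,Sc}. For certain split extensions of $\ell$-adic reflection groups by abelian $\ell$-groups, it was conjectured by Kessar, Malle and Semeraro, who proved it for Coxeter groups and for most imprimitive groups \cite{KMS}. Theorem \ref{free} gives this freeness in general, although it does not provide a basis made of group elements. Our proofs use the freeness theorem for ordinary Hecke algebras, and otherwise involve no case-by-case analysis.

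We also use Clifford theory to describe the simple modules over any algebraically closed field, in terms of Hecke algebras of reflection subgroups. This reduction follows the pattern of Howlett and Lehrer \cite{HL} and of the isomorphism theorems in \cite{Lu,JP1,Ma,KMS}. The additional points here are the treatment of the cocycles coming from the extension, and an argument that works integrally.

Section 2 defines the algebras attached to an extension. Section 3 contains their representation theory and the freeness theorem. Section 4 treats normal subgroups of reflection groups and proves the main result.

\section{Yokonuma--Hecke algebras and extensions of reflection groups}

A \emph{reflection group} is a finite subgroup $W\subset GL(V)$ generated by complex reflections, where $V$ is a finite-dimensional complex vector space. We do not assume that $W$ is irreducible or that $V^W=0$.

\subsection{Braid groups and Hecke algebras}

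\paragraph{Complements of hypersurfaces.} We use two standard facts, for which we refer to \cite[Appendix 1]{BMR} and \cite[Chapter 4]{Di}. A \emph{meridian} is a positively oriented generator of the monodromy around an irreducible component of a hypersurface.
\begin{itemize}
\item[(T1)] Removing a proper Zariski closed subset from a smooth irreducible complex variety induces a surjection on fundamental groups. The kernel is generated by the meridians around the removed components of codimension one. Meridians around the same component are conjugate.
\item[(T2)] (Zariski--van Kampen.) The fundamental group of the complement of a hypersurface in $\C^n$ has a presentation whose generators are meridians $\tau_i$ and whose relations have the form $w\tau_iw^{-1}=\tau_j$, with $w$ a word in the generators.
\end{itemize}
The relations in (T2) have this form because a braid monodromy automorphism sends each generator to a conjugate of a generator.

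\paragraph{Braid groups.} Let $\cA$ be the set of reflecting hyperplanes of $W$. For $H\in\cA$, let $\alpha_H$ be a linear form with kernel $H$. The pointwise stabilizer $W_H$ is cyclic, of order $m_H$, and $s_H$ denotes its generator of determinant $\exp(2\pi i/m_H)$. Put $X=V\setminus\bigcup_{H\in\cA}H$, $P=\pi_1(X)$ and $B=\pi_1(X/W)$. An element $b\in B$ is represented by a path in $X$ from the base point $x_0$ to $\ul{b}\,x_0$, where $\ul b$ is the image of $b$ in $W=B/P$.

A \emph{braided reflection} $\sigma\in B$ around $H$ is represented by a path which goes from $x_0$ to a point near a general point of $H$, turns around $H$ through the angle $2\pi/m_H$, and then follows backwards the image of the first part under $s_H$. Thus $\ul\sigma=s_H$, and $b\sigma b^{-1}$ is a braided reflection around $\ul bH$.

For a subgroup $U\subset W$, let $B_U=\pi_1(X/U)$ be its preimage in $B$. If $U$ is generated by reflections, then $X/U$ is the complement of a hypersurface in the affine space $V/U$. Its meridians are the elements $\sigma^{[W_H:U\cap W_H]}$, with $\sigma$ a braided reflection around some $H\in\cA$. In particular, $B$ is generated by the $\sigma$, and $P$ by the $\sigma^{m_H}$.

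\paragraph{Hecke algebras.} The following is the Brou\'e--Malle--Rouquier freeness theorem. It is the work of many authors; see \cite[\S 4]{BMR} and the references collected in \cite[\S 2.2]{CCPP}.

\begin{Th}\label{BMR}
Let $R$ be a commutative ring. Let $a_{H,j}\in R$, for $H\in\cA$ and $0\leq j<m_H$, depend only on $j$ and on the $W$-orbit of $H$, with $a_{H,0}$ invertible. Then the quotient of $RB$ by the relations $\sigma^{m_H}=\sum_j a_{H,j}\sigma^j$, for all braided reflections $\sigma$ around all $H\in\cA$, is a free $R$-module of rank $|W|$.
\end{Th}

We call this quotient a \emph{Hecke algebra} of $W$. We also need a consequence of Stanley's construction of linear characters \cite{St}.

\begin{lemma}\label{stanley}
Let $G\subset GL(V)$ be a finite group. For each hyperplane $H$ of $V$, let $G'_H$ be a subgroup of the pointwise stabilizer $G_H$. Assume that $gG'_Hg^{-1}=G'_{gH}$ for all $g\in G$ and that the $G'_H$ generate $G$. Then $G'_H=G_H$ for all $H$.
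\end{lemma}
\begin{proof}
Fix $H$, and let $f$ be a product of linear forms defining the distinct hyperplanes in the orbit of $H$. Then $f\circ g=\theta(g)f$ for a linear character $\theta$ of $G$. A semi-invariant of a reflection $r$ which does not vanish on the hyperplane of $r$ is invariant. Hence $\theta(r)=\det r$ if this hyperplane is in the orbit of $H$, and $\theta(r)=1$ otherwise. So $\theta(G)=\det(G'_H)$, and $\theta$ is injective on $G_H$. This gives $|G_H|\leq|G'_H|$.
\end{proof}

\subsection{Definitions}

Let $R$ be a commutative ring and $D=\bigoplus_{w\in W}D_w$ a $W$-graded $R$-algebra. We put
\[D\star B:=\bigoplus_{b\in B}D_{\ul b}\otimes b\ \subset\ D\otimes_R RB\ .\]
Let $x=(x_{H,j})$ be a family of elements $x_{H,j}\in D_{s_H^j}$, for $H\in\cA$ and $0\leq j<m_H$. To a braided reflection $\sigma$ around $H$ we attach
\begin{equation}\label{rho}
\rho_\sigma(x):=1\otimes\sigma^{m_H}-\sum_{j=0}^{m_H-1}x_{H,j}\otimes\sigma^j\ \in\ D\star B\ .
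\end{equation}

Now let $\Gamma\to W$, $g\mapsto\ul g$, be a surjective morphism of finite groups with kernel $N$. It makes $R\Gamma$ a $W$-graded algebra, and $R\Gamma\star B$ is the group algebra of the fibre product $\hG:=\Gamma\times_WB$. We regard $N$ and $P$ as commuting normal subgroups of $\hG$.

\begin{Def}\label{defY}
A \emph{parameter} is a family $x$ in $R\Gamma$ as above, such that each $x_{H,0}$ is invertible in $RN$ and
\[g\,x_{H,j}\,g^{-1}=x_{\ul gH,j}\qquad\text{for all $g\in\Gamma$.}\]
The \emph{Yokonuma--Hecke algebra} $Y_R(\Gamma,x)$ is the quotient of $R\hG$ by the ideal generated by all the $\rho_\sigma(x)$.
\end{Def}

Each $x_{H,j}$ commutes with $N$. Conjugation by $\hG$ permutes the $\rho_\sigma(x)$, so the left ideal that they generate is two-sided. The definition commutes with base change.

\begin{Rem}\label{remKMS}
For $N=1$ we get the Hecke algebras of $W$. Next, let $\Gamma=T\rtimes W$ with $T$ abelian, so that $\hG=T\rtimes B$. Let $E_H\in RT$ be the sum of the elements of $[T,s_H]$. Since $[T,s_H^j]\subset[T,s_H]$, the element $E_Hs_H^j$ commutes with $T$. So Definition \ref{defY} covers all relations
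\[\sigma^{m_H}=a_H+E_H\sum_{j=0}^{m_H-1}b_{H,j}\,\sigma^j\]
whose coefficients $a_H,b_{H,j}\in R$ are constant on orbits, with $a_H+b_{H,0}E_H$ invertible. The algebra $Y_{d,n}$ and the Yokonuma type algebras of \cite{KMS} are of this form.
\end{Rem}

\section{Representation theory and freeness of $Y_R(\Gamma,x)$}

\subsection{Twisted Hecke algebras}

In this subsection, $R$ is an integral domain, $U$ is any subgroup of $W$, and $D$ is a twisted group algebra of $U$. Thus $D_1=R$, each $D_u$ with $u\in U$ is free of rank one and generated by a unit, and $D_w=0$ for $w\notin U$. Let $\xi_{H,j}\in D_{s_H^j}$ satisfy
\begin{equation}\label{equiv}
\xi_{H,0}\in R^\times\qquad\text{and}\qquad d\,\xi_{H,j}\,d^{-1}=\xi_{uH,j}\quad\text{for every unit $d\in D_u$, $u\in U$.}
\end{equation}
Put $E=D\star B$, and let $J$ be the left ideal generated by the $\rho_\sigma(\xi)$. It is two-sided by (\ref{equiv}). Let $U^\circ$ be the subgroup generated by those $s_H^j$ for which $\xi_{H,j}\neq0$. It is a reflection group, normal in $U$.

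\begin{Prop}\label{twisted}
The algebra $E/J$ is a crossed product of a Hecke algebra of $U^\circ$ by the group $U/U^\circ$. In particular, it is a free $R$-module of rank $|U|$.
\end{Prop}
\begin{proof}
Let $k_H$ be the greatest common divisor of $m_H$ and of the $j$ with $\xi_{H,j}\neq0$. Put $t_H=s_H^{k_H}$ and $l_H=m_H/k_H$. By Lemma \ref{stanley}, $U^\circ\cap W_H=\langle t_H\rangle$. So the meridians of $X/U^\circ$ are the elements $\sigma^{k_H}$.

We first choose units $d_H\in D_{t_H}$ such that
\begin{equation}\label{dH}
d\,d_H\,d^{-1}=d_{uH}\qquad\text{for every unit $d\in D_u$, $u\in U$.}
\end{equation}
If $uH=H$, then $u$ commutes with $W_H$. Conjugation by $d$ therefore acts on $D_w$, for $w\in U\cap W_H$, by a scalar $\kappa(w)$, and $\kappa$ is a character. As $R$ is a domain, (\ref{equiv}) gives $\kappa(s_H^j)=1$ whenever $\xi_{H,j}\neq0$. Hence $\kappa(t_H)=1$. We may thus choose $d_H$ freely for one hyperplane in each $U$-orbit, and define the others by (\ref{dH}). When $t_H=1$, we take $d_H=\xi_{H,0}^{-1}$.

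Next we construct a morphism $\delta:B_{U^\circ}\to D^\times$ with $\delta(\sigma^{k_H})=d_H$. Take a presentation of $B_{U^\circ}$ as in (T2), with generators $\tau_i$ attached to hyperplanes $H_i\in\cA$. A meridian determines its hyperplane, since its positive powers lying in $P$ wind around this hyperplane and no other. So a relation $w\tau_iw^{-1}=\tau_j$ implies $\ul wH_i=H_j$. Under $\tau_i\mapsto d_{H_i}$, the word $w$ goes to a unit of $D_{\ul w}$, and the relation is preserved by (\ref{dH}). This defines $\delta$. Every meridian is conjugate to a generator, so (\ref{dH}) also gives $\delta(\sigma^{k_H})=d_H$ for all $\sigma$.

The map $b\mapsto\delta(b)\otimes b$ identifies $RB_{U^\circ}$ with $E^\circ:=\bigoplus_{b\in B_{U^\circ}}D_{\ul b}\otimes b$. We have $d_H^{l_H}\in R^\times$. Writing $\tau=\sigma^{k_H}$, the element $d_H^{l_H}\rho_\sigma(\xi)$ corresponds to
\[\tau^{l_H}-\sum_{i=0}^{l_H-1}a_{H,i}\,\tau^i,\qquad\text{where}\quad a_{H,i}:=\xi_{H,ik_H}\,d_H^{\,l_H-i}\in R\ .\]
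The $a_{H,i}$ are constant on $U$-orbits, and $a_{H,0}$ is invertible. When $t_H=1$, this element is $\tau-1$. By (T1), killing these meridians turns $B_{U^\circ}$ into the braid group of $U^\circ$. The remaining elements are Hecke relations. Hence, if $J^\circ$ is the ideal of $E^\circ$ generated by the $\rho_\sigma(\xi)$, then $E^\circ/J^\circ$ is a Hecke algebra of $U^\circ$.

Finally, $E=\bigoplus_y yE^\circ$, where $y$ runs over homogeneous units lifting the elements of $U/U^\circ$. These units normalize $E^\circ$ and $J^\circ$, so $J=\bigoplus_y yJ^\circ$. This is the asserted crossed product, and Theorem \ref{BMR} gives its rank.
\end{proof}

\subsection{Clifford theory}

We return to $Y=Y_R(\Gamma,x)$, still with $R$ an integral domain. For an $RN$-module $M$, write $R\Gamma\otimes_{RN}M=\bigoplus_{w\in W}M_w$, where $M_{\ul g}=g\otimes M$. We call $M$ \emph{rigid} if $\End_{RN}(M)=R$ and if, for each $w$, either $M_w\cong M$ or $\Hom_{RN}(M,M_w)=0$. Simple modules over a splitting field are rigid.

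Let $M$ be rigid, with inertia group $U_M=\{w\in W\mid M_w\cong M\}$. Let $D$ be the algebra of $R\Gamma$-endomorphisms of $R\Gamma\otimes_{RN}M$, written on the right. It is graded by the subspaces $D_w\cong\Hom_{RN}(M,M_w)$, and rigidity makes it a twisted group algebra of $U_M$.

An element $y\in R\Gamma$ commuting with $N$ defines $y^M\in D$ by $(g\otimes m)y^M=gy\otimes m$. Put $\xi_{H,j}:=x_{H,j}^M$. To check (\ref{equiv}), take $d\in D_{\ul g}$ and write $(1\otimes m)d=g\otimes m'$. Both $d\,y^M$ and $(gyg^{-1})^Md$ send $1\otimes m$ to $gy\otimes m'$, so they are equal. Moreover $\xi_{H,0}$ is invertible because $x_{H,0}$ is. The previous subsection therefore applies. It gives $E$, $J$, a reflection group $U_M^\circ$ and an algebra
\[\cH_M:=E/J\ ,\]
which is free of rank $|U_M|$.

\begin{Prop}\label{induced}
If $M$ is rigid, there are isomorphisms of $R$-modules
\[Y\otimes_{RN}M\ \cong\ (M\otimes_R\cH_M)^{[W:U_M]}\ \cong\ M^{|W|}\ .\]
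\end{Prop}
\begin{proof}
The module $L:=R\hG\otimes_{RN}M=\bigoplus_{b\in B}M_{\ul b}\otimes b$ is an $(R\hG,E)$-bimodule. Let $\gamma$ run over elements of $\hG$ representing $W/U_M$. As $M\otimes_RD_u\to M_u$ is bijective for $u\in U_M$, the maps $m\otimes e\mapsto\gamma me$ give an isomorphism of right $E$-modules
\begin{equation}\label{L}
(M\otimes_RE)^{[W:U_M]}\cong L\ .
\end{equation}
Let $I$ be the kernel of $R\hG\to Y$. For $m\in M$, we have $\rho_\sigma(x)\,m=m\,\rho_\sigma(\xi)$ by construction. Hence
\begin{equation}\label{IL}
IL=IM=\sum_\sigma R\hG\,\rho_\sigma(x)M=\sum_\sigma L\rho_\sigma(\xi)=LJ\ .
\end{equation}
Thus $Y\otimes_{RN}M=L/IL=L/LJ$, and we conclude by (\ref{L}) and Proposition \ref{twisted}.
\end{proof}

\begin{Th}\label{simple}
Let $R=\Bbbk$ be an algebraically closed field, and let $M$ run over representatives of the $W$-orbits of simple $\Bbbk N$-modules.
\begin{itemize}
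\item[\textbf{(i)}] The simple $Y$-modules are parametrized by the pairs $(M,Z)$, where $Z$ is a simple $\cH_M$-module up to isomorphism. The module attached to $(M,Z)$ has dimension $[W:U_M]\dim M\dim Z$.
\item[\textbf{(ii)}] If $|N|$ is invertible in $\Bbbk$, then $Y\cong\prod_M\Mat_{[W:U_M]\dim M}(\cH_M)$.
\end{itemize}
\end{Th}
\begin{proof}
Since $N$ is finite and normal, the restriction to $N$ of a simple $\Bbbk\hG$-module is a direct sum of conjugates of a unique $M$. By Clifford theory, $Z\mapsto L\otimes_EZ$ is an equivalence from $E$-modules to the $\Bbbk\hG$-modules with such a restriction, with inverse $\Hom_{\Bbbk N}(M,-)$. By (\ref{L}) and (\ref{IL}), $I$ annihilates $L\otimes_EZ$ if and only if $JZ=0$. This proves (i), the dimension being given by (\ref{L}).

If $\Bbbk N$ is semisimple, the left $Y$-module $Y$ is the direct sum over $M$ of $[W:U_M]\dim M$ copies of $Y\otimes_{\Bbbk N}M$. There are no non-zero morphisms between summands for different $M$. The endomorphism algebra of $Y\otimes_{\Bbbk N}M$, acting on the right, is $\Hom_{\Bbbk N}(M,L/LJ)=\cH_M$. This proves (ii).
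\end{proof}

\subsection{A freeness theorem}

\begin{Th}\label{free}
Let $\Gamma\to W$ be a surjection from a finite group onto a reflection group, with kernel $N$. For every commutative ring $R$ and every parameter $x$, the algebra $Y_R(\Gamma,x)$ is a free $R$-module of rank $|\Gamma|$, and the natural map $RN\to Y_R(\Gamma,x)$ is injective.
\end{Th}
\begin{proof}
The coefficients of a parameter are indexed by the $\Gamma$-orbits of pairs $(H,g)$ with $\ul g\in W_H$. Introduce indeterminates $\mathbf a$ for the orbits with $g\in N$, and $\mathbf b$ for the others. Let $\Delta\in\Z[\mathbf a]$ be the product over $H$ of the determinants of multiplication by $x_{H,0}$ on $\Z[\mathbf a]N$. It takes the value $1$ when all $x_{H,0}$ are $1$, so it is non-zero modulo every prime. Put
\[R_0=\Z[\mathbf a][\Delta^{-1}]\qquad\text{and}\qquad R=R_0[\mathbf b]\ .\]
Every parameter is a specialization of the generic parameter $x$ over $R$. So it suffices to prove that $Y=Y_R(\Gamma,x)$ is free of rank $|\Gamma|$ and that $RN\to Y$ is split injective as a map of $R$-modules.

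\medskip
\emph{Step 1: $Y$ is finitely generated.} Let $M'$ be a simple $\overline{\mathbb Q}N$-module. Consider the elements of $SL(M')$ which act by conjugation on the image of $N$ in the same way as some element of $\Gamma$. By Schur's lemma they form a finite group, and together with the image of $N$ they generate a finite group $G_{M'}$. Choose a number field $\mathbb K$ which contains the $|N|$-th roots of unity and over which all the matrix groups $G_{M'}$ are defined. Let $\cO$ be its ring of integers. An $\cO$-lattice $M$ stable under $G_{M'}$ is a rigid $\cO N$-module. Indeed, its endomorphism ring is $\cO$, and $M_w\cong M$ as soon as this holds over $\mathbb K$.

The regular module $\cO N$ has a submodule of finite index which is isomorphic to a direct sum of such lattices. The composition factors of the quotient are simple modules for $N$ over residue fields $\cO/\fp$. These are splitting fields for $N$, so the factors are rigid over $\cO/\fp$. Thus $\cO N$ has a finite filtration whose factors $M$ are finitely generated and rigid over $\cO$ or over some $\cO/\fp$.

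Now tensor this filtration with the flat $\Z$-algebra $R$. The rings $R\otimes\cO$ and $R\otimes\cO/\fp$ are domains, flat over $\cO$ and $\cO/\fp$ respectively. As $\Hom$ commutes with flat base change here, each $R\otimes M$ is rigid over one of these rings. By Proposition \ref{induced}, each $Y\otimes_{RN}(R\otimes M)$ is finitely generated over $R$. By right exactness, so is $Y\otimes_{RN}(R\otimes\cO N)=Y\otimes_\Z\cO$. Hence so is its direct summand $Y$.

\medskip
\emph{Step 2: $Y$ is projective of rank $|\Gamma|$.} Let $R\to\Bbbk$ be a morphism to an algebraically closed field, and put $Y_\Bbbk=\Bbbk\otimes_RY$. Applying Proposition \ref{induced} to the composition factors of $\Bbbk N$ gives $\dim Y_\Bbbk\leq|W|\,|N|=|\Gamma|$, with equality if $\Bbbk N$ is semisimple. By Step 1 and Nakayama's lemma, $Y$ is locally generated by $|\Gamma|$ elements. Its rank over the fraction field of $R$, which has characteristic zero, is $|\Gamma|$. So $Y$ is locally free of rank $|\Gamma|$.

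For every $\Bbbk$, Proposition \ref{induced} also shows that the right $\Bbbk N$-module $Y_\Bbbk$ has the same head as $(\Bbbk N)^{|W|}$. The dimensions are now known to agree, so these two modules are isomorphic. Hence $RN\to Y$ is injective on every fibre, and is therefore split injective.

\medskip
\emph{Step 3: $Y$ is free.} By the Quillen--Suslin theorem, finitely generated projective modules over $\Z[\mathbf a][\mathbf b]$ are free. A theorem of Roitman says that, if all finitely generated projective $A[\mathbf b]$-modules are extended from a commutative ring $A$, then the same holds for every localization of $A$. For both results, see \cite[Chapter V]{La}. Thus $Y\cong R\otimes_{R_0}Y_0$ as an $R$-module, where $Y_0=Y/(\mathbf b)Y$.

In $Y_0$ the relations read $\sigma^{m_H}=x_{H,0}$, so the image of $P$ lies in the image of $R_0N$. Therefore $Y_0$ is spanned by the $|\Gamma|$ elements $\gamma_wn$, where $n\in N$ and $\gamma_w\in\hG$ is a chosen lift of $w\in W$. A projective module of rank $|\Gamma|$ with $|\Gamma|$ generators is free.
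\end{proof}

\section{Normal subgroups of complex reflection groups}

From now on, $N$ is a normal subgroup of the reflection group $W$, and $\overline W=W/N$. We will apply Section 3 to the extension $W\to\overline W$.

\subsection{Admissible subgroups}

Let $\cC\subset\overline W$ be the set of cosets $C\neq N$ which contain a reflection. For $C\in\cC$, put
\[f_C:=\prod_{H\in\cA}\alpha_H^{|W_H\cap C|}\ \in\C[V]\qquad\text{and}\qquad\epsilon_C:=\sum_{r\in C\ \text{a reflection}}r\ \in\Z W\ .\]
The exponent $|W_H\cap C|$ is either $0$ or $n_H:=|W_H\cap N|$. Since $C$ is stable under conjugation by $N$, the polynomial $f_C$ is a semi-invariant of $N$.

\begin{Def}
The subgroup $N$ is \emph{admissible} if, for every $C\in\cC$, the polynomial $f_C$ is $N$-invariant and is not a proper power in $\C[V]$.
\end{Def}

We first prove a topological lemma of Lefschetz type.

\begin{lemma}\label{lefschetz}
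Let $\ell_1,\dots,\ell_r$ be linear forms on a complex vector space $\overline V$, and let $\overline X$ be the complement of their kernels. Let $\Psi:\C^n\to\overline V$ be a polynomial map such that the $\ell_i\circ\Psi$ are non-constant and their product is squarefree. Then $\pi_1(\Psi^{-1}(\overline X))\to\pi_1(\overline X)$ is surjective.
\end{lemma}
\begin{proof}
Restricting to a general affine line, we may assume that $n=1$. For $y\in\overline V$, put $p_y(t)=\prod_i\ell_i(\Psi(t)+y)$. The leading term of $p_y$ does not depend on $y$. The set $\Omega$ of those $y$ for which $p_y$ has simple roots is Zariski open and contains $0$. The space
\[\mathcal T=\{(t,y)\in\C\times\Omega\mid p_y(t)\neq0\}\]
is a fibre bundle over $\Omega$, with fibre $\Psi^{-1}(\overline X)$ over $0$. Put $\Theta(t,y)=\Psi(t)+y$. The map $(t,y)\mapsto(t,\Theta(t,y))$ identifies $\mathcal T$ with a non-empty Zariski open subset of $\C\times\overline X$. So $\Theta_*:\pi_1(\mathcal T)\to\pi_1(\overline X)$ is surjective by (T1).

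Let $\lambda_i$ be the leading coefficient of $\ell_i\circ\Psi$. The set $Q$ of those $v$ with $\operatorname{Re}(\ell_i(v)/\lambda_i)>0$ for all $i$ is a convex subset of $\overline X$. For a large real constant $a$, we have $\Theta\bigl(a(1+\|y\|),y\bigr)\in Q$ for all $y$. This gives a continuous section of $\mathcal T\to\Omega$ whose loops are killed by $\Theta_*$. Since $\pi_1(\mathcal T)$ is generated by the loops in the section and the loops in the fibre, the latter map onto $\pi_1(\overline X)$.
\end{proof}

The geometry in the next proposition is that of \cite[\S 3]{BBR}, and the surjectivity of the morphism $\phi$ in that setting is due to Bessis \cite[\S 4.5]{Be}. We give a full proof because we start from a different hypothesis and need the stronger statement (ii).

\begin{Prop}\label{quotient}
Assume that $N$ is admissible. Then $\overline W$ acts faithfully as a reflection group on a space $\overline V$, with set of reflections $\cC$. If $\overline B$ is its braid group, there is a morphism $\phi:B\to\overline B$ lifting $W\to\overline W$ such that:
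\begin{itemize}
\item[\textbf{(i)}] for a braided reflection $\sigma$ with image $s$, the element $\phi(\sigma)$ is $1$ if $s\in N$ and is a braided reflection otherwise, and every braided reflection of $\overline W$ is conjugate to some $\phi(\sigma)$;
\item[\textbf{(ii)}] the morphism $B\to W\times_{\overline W}\overline B$, $b\mapsto(\ul b,\phi(b))$, is surjective.
\end{itemize}
\end{Prop}
\begin{proof}
Let $\cI=\C[V]^N$, and let $F$ be a graded $W$-stable complement of $\cI_+^2$ in $\cI_+$. Put $\overline V=F^*$, and let $\Phi:V\to\overline V$ be the evaluation map, which is $W$-equivariant. As $F$ generates $\cI$, the group $\overline W$ acts faithfully on $\overline V$.

Let $C\in\cC$ and $h\in\cI$. If $W_H$ meets $C$, then $h-Ch$ vanishes on $H$. Being invariant under $W_H\cap N$, it is divisible by $\alpha_H^{n_H}$. So $f_C$ divides $h-Ch$, and the quotient lies in $\cI$ because $f_C$ does. Thus $(1-C)F$ is a non-zero graded subspace of $F\cap f_C\cI$. Homogeneous elements of $f_C\cI$ of degree greater than $\deg f_C$ lie in $\cI_+^2$. It follows that $f_C\in F$ and $(1-C)F=\C f_C$. In other words, $C$ is a reflection of $\overline V$, and its hyperplane $\overline H_C$ is the kernel of a linear form $\ell_C$ with $\ell_C\circ\Phi=f_C$.

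Suppose that $W_H$ meets $C$. If $\overline H_{C'}=\overline H_C$, then $f_{C'}$ is proportional to $f_C$, so $W_H$ meets $C'$. Conversely, the non-trivial elements of the image of $W_H$ in $\overline W$ are powers of one reflection, so they all have the same hyperplane. This image is therefore $\{1\}\cup\{C'\in\cC\mid\overline H_{C'}=\overline H_C\}$. Such images generate $\overline W$. By Lemma \ref{stanley}, they are the full pointwise stabilizers of the reflecting hyperplanes of $\overline W$, and $\cC$ is the set of all its reflections.

Let $\overline X$ be the complement of the $\overline H_C$, and $\overline P=\pi_1(\overline X)$. We have $\Phi(X)\subset\overline X$, which defines $\phi$. If $W_H\subset N$, a general point of $H$ is sent into $\overline X$, so $\phi(\sigma)=1$ for $\sigma$ around $H$. Otherwise it is sent to a point of exactly one hyperplane $\overline H_C$, and $\ell_C\circ\Phi$ vanishes to order $n_H$ along $H$. A small arc of angle $2\pi/m_H$ around $H$ then goes to a small arc of angle $2\pi/m$ around $\overline H_C$, where $m=m_H/n_H$ is the order of the stabilizer of $\overline H_C$. This proves (i).

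Let $N'$ be the subgroup generated by the reflections in $N$. The map $\Phi$ factors through the affine space $V/N'$, and $V\to V/N'$ has ramification index $n_H$ along $H$. So the product of the $f_C$, taken once for each hyperplane of $\overline W$, is squarefree on $V/N'$. Its complement contains $X/N'$ as a Zariski open subset. Lemma \ref{lefschetz} and (T1) give $\phi(B_{N'})=\overline P$. Hence $\phi$ is surjective.

Let $N_1\subset N$ be the image of $\ker\phi$ in $W$. We get a surjection $\psi:\overline B\to W/N_1$. Let $\overline\sigma$ be a braided reflection around $\overline H_C$, and let $m$ be the order of its image in $\overline W$. For each $H$ such that $W_H$ meets $C$, the element $\psi(\overline\sigma^{\,m})$ is conjugate to the class of $s_H^m$, so its order divides $n_H$. These integers $n_H$ have greatest common divisor $1$, since $f_C$ is not a proper power. So $\psi$ is trivial on $\overline P$, which forces $N_1=N$. The image of $B$ in $W\times_{\overline W}\overline B$ thus contains $N\times1$ and maps onto $\overline B$. This proves (ii).
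\end{proof}

\begin{Rem}\label{good}
In \cite{BBR}, a normal subgroup is called \emph{good} when $\overline W$ is a reflection group on $\overline V$. The proof above shows that $N$ is good if all $f_C$ are invariant, and the converse is \cite[Th\'eor\`eme 3.12]{BBR}. When $N$ contains no reflection, the $f_C$ are squarefree, so admissible means good. Good subgroups are classified in \cite[\S 4]{BBR}.
\end{Rem}

\subsection{Deformations of complex reflection groups}

A \emph{framing} of $N$ is a quotient $\hW$ of $B$ through which $B\to W$ factors, together with a normal subgroup of $\hW$ that is mapped isomorphically onto $N$. We identify this subgroup with $N$.

Let $c=(c_C)_{C\in\cC}$ be indeterminates, with $c_C=c_{C'}$ when $C$ and $C'$ are conjugate. Given a framing, let $Y(\hW)$ be the quotient of $\Z[c]\hW$ by the relations
\begin{equation}\label{rel}
s^{-m}\sigma^m=1+\sum_{j=1}^{m-1}c_{s^jN}\,\bigl(\epsilon_{s^jN}\,s^{-j}\bigr)\,\sigma^j\ .
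\end{equation}
Here $\sigma$ runs over the braided reflections, $s=\ul\sigma$, and $m$ is the order of $sN$ in $\overline W$. The elements $s^{-m}$ and $\epsilon_{s^jN}s^{-j}$ belong to $\Z N$, and are viewed in $\Z\hW$. If $s\in N$, the relation says that $\sigma=s$. If $s\notin N$ has order $2$, it is the quadratic relation $\sigma^2=1+c_{sN}(\epsilon_{sN}s^{-1})\sigma$.

By construction, $Y(\hW)$ is a quotient of $\Z[c]B$. At $c=0$, the relations become $\sigma^m=s^m$. They imply $\sigma^{m_H}=1$ and hold in $W$, so that
\begin{equation}\label{special}
Y(\hW)/(c)=\Z W\ .
\end{equation}
Let $\fm$ be the ideal of $\C[c]$ generated by the $c_C$. We can now state the main result.

\begin{Th}\label{main}
Let $W$ be a complex reflection group and $N$ a normal subgroup. The following are equivalent.
\begin{itemize}
\item[\textbf{(a)}] The subgroup $N$ is admissible.
\item[\textbf{(b)}] There is a framing such that $Y(\hW)$ is a free $\Z[c]$-module of rank $|W|$.
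\item[\textbf{(c)}] There is a framing such that $\C[c]/\fm^2\otimes_{\Z[c]}Y(\hW)$ is flat over $\C[c]/\fm^2$.
\end{itemize}
When they hold, one can take $\hW=W\times_{\overline W}\overline B$. Moreover, all framings as in \textup{(b)} give the same quotient of $\Z[c]B$. We denote it by $Y(W,N)$.
\end{Th}

We give some examples before the proof.

\begin{Rem}\label{examples}$\ $
\begin{itemize}
\item[\textbf{(i)}] The trivial subgroup is admissible, and $Y(W,1)$ is the generic Hecke algebra with constant terms equal to $1$.

\item[\textbf{(ii)}] Let $W=G(d,p,n)$ with $n\geq2$, and let $N$ be its diagonal subgroup. The $f_C$ are the polynomials $z_i^d-z_j^d$, so $N$ is admissible. Here $\overline W=\mathfrak S_n$, and $\hW$ is the semidirect product of $N$ by the usual braid group. For the transposition $s=(i,i+1)$, we have $\epsilon_{sN}s^{-1}=d\,e_i$ in the notation of \cite{JP}. Specializing $c$ to $(q-q^{-1})/d$ gives the presentation of $Y_{d,n}^{\Z/p\Z}$ in \cite[Proposition 5.2]{JP}. In this case, \cite[Theorem 5.6]{JP} also expresses the relations as explicit words in the generators of $B$.

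\item[\textbf{(iii)}] With the same $W$, the non-trivial admissible subgroups consisting of diagonal matrices are the non-trivial groups among
\[N_k=\mu_k^n\cap W\qquad\text{and}\qquad N'_k=\mu_k^n\cap SL_n(\C),\qquad\text{where}\quad (d/p)\mid k\mid d\ .\]
Here $\mu_k$ is the group of $k$-th roots of unity. Indeed, for a diagonal normal subgroup $N$, let $\mu_k$ be the group of those $\zeta$ with $\diag(\zeta,\zeta^{-1},1,\dots,1)\in N$. The cosets of non-diagonal reflections give the polynomials $z_i^k-\eta z_j^k$ with $\eta\in\mu_{d/k}$. They are invariant exactly when $N\subset\mu_k^n$. In that case $N=\{t\in\mu_k^n\mid\det t\in\mu_e\}$ for some $e$ dividing $k$ and $d/p$. If $e=d/p$, there is no other condition. If $1<e<d/p$, the remaining $f_C$ are $e$-th powers. If $e=1$, the coset of $\diag(\zeta,1,\dots,1)$ gives $z_1\cdots z_n$ when $\zeta\in\mu_k$, and $z_1$ otherwise; and $z_1$ is invariant only when $k=1$.

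We have $W/N_k=G(d/k,d/k,n)$. For $W=G(d,d,n)$ we thus get one deformation for each divisor $k$ of $d$, from the Hecke algebra ($k=1$) to the algebra of \cite{JP} ($k=d$).

\item[\textbf{(iv)}] For $W=G_{12}$, $G_{13}$ or $G_{22}$, the subgroup $\{\pm1\}$ is admissible, since each $f_C$ is a product of two independent linear forms. It is never admissible when $\dim V\geq3$, since each $f_C$ is then linear. By Remark \ref{good}, the kernels of the surjections $F_4\to\mathfrak S_3\times\mathfrak S_3$ and $G_{31}\to\mathfrak S_6$ of \cite{BBR} are admissible. They have orders $32$ and $64$, and the coefficient $\epsilon_{sN}s^{-1}$ in the quadratic relation is a sum of four elements of $N$.
\end{itemize}
\end{Rem}

\paragraph{Existence.} We prove that (a) implies (b). By Proposition \ref{quotient}(ii), the group $\hW=W\times_{\overline W}\overline B$, with its subgroup $N\times1$, is a framing. A braided reflection $\sigma$ has image $(s,\phi(\sigma))$ in it. If $s\in N$, then (\ref{rel}) already holds in $\hW$. Otherwise $\overline\sigma=\phi(\sigma)$ is a braided reflection whose image $sN$ has order $m$, and (\ref{rel}) reads
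\[1\otimes\overline\sigma^{\,m}=1\otimes1+\sum_{j=1}^{m-1}c_{s^jN}\,\epsilon_{s^jN}\otimes\overline\sigma^{\,j}\ .\]
By Proposition \ref{quotient}(i), $Y(\hW)$ is therefore the algebra of Definition \ref{defY} for the extension $W\to\overline W$. Its parameter is given by $x_{\overline H,0}=1$ and $x_{\overline H,j}=c_C\epsilon_C$, where $C=s_{\overline H}^{\,j}$ and $j>0$. It is free of rank $|W|$ by Theorem \ref{free}.

\paragraph{The first-order obstruction.} Clearly (b) implies (c). Assume (c), and let $\Lambda$ be the quotient of $\C[c]/\fm^2\otimes Y(\hW)$ in which all elements of $N$ are equal to $1$. It is the direct factor cut out by the central idempotent $|N|^{-1}\sum_{n\in N}n$, so it is flat. With (\ref{special}), this gives
\[\Lambda/\fm\Lambda=\C\overline W\qquad\text{and}\qquad\fm\Lambda\cong(\fm/\fm^2)\otimes_\C\C\overline W\ .\]
An element $b\in B_N$ has image $1+\lambda(b)$ in $\Lambda$, where $\lambda:B_N\to\fm\Lambda$ is a morphism to the additive group. Fix $C\in\cC$, and let $\lambda_C(b)$ be the coefficient of $c_C\otimes C$ in $\lambda(b)$, divided by the number of reflections in $C$. Let $\sigma$ be a braided reflection around $H$, with $m$ as in (\ref{rel}). That relation gives
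\begin{equation}\label{lambda}
\lambda_C(\sigma^m)=\begin{cases}1&\text{if $W_H$ meets $C$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

We compare $\lambda_C$ with the map
\[\nu_C:B_N\to\C,\qquad\nu_C(b)=\frac1{2\pi i}\int_b\frac{df_C}{f_C}\ ,\]
where $b$ is viewed as a path in $X$. It is a morphism because $df_C/f_C$ is $N$-invariant. In $\nu_C(\sigma^m)$, the contributions of the connecting path and of its translate by $s^m$ cancel. What remains is an arc of angle $2\pi/n_H$ around $H$, so $\nu_C(\sigma^m)=|W_H\cap C|/n_H$. By (\ref{lambda}), $\lambda_C$ and $\nu_C$ agree on the $\sigma^m$, hence on $P$. As $P$ has finite index in $B_N$, they are equal.

Let $K\subset B_N$ be the preimage in $B$ of the subgroup $N$ of $\hW$. It maps onto $N$, and $\lambda(K)=0$ by the definition of $\Lambda$. So $\nu_C(K)=0$. Since $\exp(2\pi i\,\nu_C(b))=f_C(\ul b\,x_0)/f_C(x_0)$, the semi-invariant $f_C$ is $N$-invariant.

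Finally, $B_N=KP$, so $\nu_C(B_N)=\nu_C(P)$. The left-hand side contains $1$ by (\ref{lambda}). The right-hand side is generated by the multiplicities $|W_H\cap C|$ of the linear factors of $f_C$. These multiplicities have greatest common divisor $1$, so $f_C$ is not a proper power. This proves (a).

\begin{proof}[End of the proof of Theorem \ref{main}]
It remains to prove uniqueness. Take two framings as in (b), and let $Y_1,Y_2$ be the corresponding algebras with scalars extended to $S=\C[[c]]$. We still write $\fm$ for the maximal ideal of $S$. Both algebras are quotients of the group algebra $S[N\rtimes B]$, in which (\ref{rel}) makes sense. Let $A$ be the image of this group algebra in $Y_1\times Y_2$. It is a finitely generated $S$-module. Since (\ref{rel}) holds in $A$, the argument for (\ref{special}) shows that $A/\fm A$ is a quotient of $\C[N\rtimes W]$. Hence $A/\fm A$ is semisimple.

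Let $I_1$ be the kernel of $A\to Y_1$. As $Y_1$ is free, $I_1/\fm I_1$ is an ideal of $A/\fm A$, and it is therefore equal to its square. By Nakayama's lemma, $I_1=I_1^2$. The two maps $A\to Y_i/\fm Y_i=\C W$ coincide, so the image of $I_1$ in $Y_2$ lies in $\fm Y_2$. Being equal to its square, this image lies in $\bigcap_r\fm^rY_2=0$. By symmetry, $Y_1$ and $Y_2$ are the same quotient of $S[N\rtimes B]$. A free $\Z[c]$-module embeds in its extension to $S$, so the two framings define the same quotient of $\Z[c]B$.
\end{proof}

\begin{Rem}
For admissible $N$, Proposition \ref{quotient} and Theorem \ref{free} apply to every parameter $x$ for the extension $W\to\overline W$, over every commutative ring $R$. All the algebras $Y_R(W,x)$ are thus quotients of $RB$ which are free of rank $|W|$ and contain $RN$.
\end{Rem}

\subsection{Parametrization of the simple $Y(W,N)$-modules}

Let $N$ be admissible, and let $\theta:\Z[c]\to\Bbbk$ be a specialization to an algebraically closed field of any characteristic. For a simple $\Bbbk N$-module $M$, let $U_M\subset\overline W$ be its inertia group. The reflection group $U_M^\circ$ is generated by those $C\in\cC$ for which $\theta(c_C)\,\epsilon_C\otimes M$ is non-zero in $\Bbbk W\otimes_{\Bbbk N}M$. Theorem \ref{simple} and Proposition \ref{twisted} give the following.

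\begin{Cor}
The simple modules of $\Bbbk\otimes_\theta Y(W,N)$ are parametrized by the pairs $(M,Z)$. Here $M$ runs over representatives of the $W$-orbits of simple $\Bbbk N$-modules, and $Z$ runs over the simple modules of $\cH_M$, which is a crossed product of a Hecke algebra of $U_M^\circ$ by $U_M/U_M^\circ$. The module attached to $(M,Z)$ has dimension $[\overline W:U_M]\dim M\dim Z$.
\end{Cor}

\begin{Rem}
Take $W=G(d,p,n)$ and $N=N_k$, and assume that $k$ and the $\theta(c_C)$ are non-zero in $\Bbbk$. Then $M$ is the restriction of a character $(\chi_1,\dots,\chi_n)$ of $\mu_k^n$. If $C$ exchanges the coordinates $i$ and $j$, then $\epsilon_C\otimes M\neq0$ exactly when $\chi_i=\chi_j$. So $U_M^\circ\cong\prod_aG(d/k,d/k,n_a)$, where the $n_a$ are the multiplicities of the distinct $\chi_i$. For $k=d$, these are the Young subgroups that underlie the parametrization in \cite[Theorem 5.9]{JP}.
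\end{Rem}

\end{document}
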